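\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{epigraph}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\wT}{\widetilde{T}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bif}{\mathrm{bif}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\Bif}{\mathrm{Bif}}
\newcommand{\Dir}{\mathrm{Dir}}
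\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A short proof of DAO for curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the dynamical Andr\'e--Oort theorem for curves and of its Bogomolov type strengthening, both due to Ji and Xie. After the usual equidistribution step, the argument is a rescaling at a single parameter. It uses no non-uniform hyperbolicity, no transversality and no earlier rigidity theorem for Julia sets.
\end{abstract}

\maketitle
\tableofcontents

\epigraph{\emph{In pursuing learning, one adds every day; in pursuing the Dao, one takes away every day.}}{Lao Zi, \emph{Dao De Jing}, Chapter 48}

\section{Introduction}

\subsection{Statement of the main results}
A rational map of degree $d\geq 2$ is \emph{postcritically finite} (PCF) when each of its critical points has a finite forward orbit. Apart from the flexible Latt\`es maps, these maps give only algebraic points of the moduli space $\sM_d$ \cite{DH93}, and they are regarded as dynamical counterparts of CM points \cite{Sil12}. Baker and DeMarco \cite{BD13} predicted that only relations among critical orbits can make them Zariski dense in a proper subvariety. This is the dynamical Andr\'e--Oort conjecture (DAO). Ji and Xie \cite{JX23a} proved it for curves, and the purpose of this paper is to give a simpler proof of their theorem.

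Let $(f_t)_{t\in\La}$ be an algebraic family of rational maps of degree $d\geq2$ over an irreducible complex curve $\La$. It is \emph{non-isotrivial} if the induced map $\La\to\sM_d$ is not constant. We may view the family as one rational map $f$ over $\bk:=\C(\La)$. Two points $a,b\in\P^1(\overline{\bk})$ are \emph{dynamically related} if $(a,b)$ lies on a curve in $(\P^1\times\P^1)_{\overline{\bk}}$ that is preperiodic under $f\times f$. The family has \emph{at most one independent critical orbit} if every two of its critical points are dynamically related.

\begin{thm}[Ji--Xie]\label{dao}
For a non-isotrivial algebraic family of rational maps of degree $d\geq 2$ over a complex curve $\La$, the following two conditions are equivalent.
\begin{enumerate}
\item[(i)] The map $f_t$ is PCF for infinitely many $t\in\La$.
\item[(ii)] There is at most one independent critical orbit.
\end{enumerate}
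\end{thm}

\subsection{The Bogomolov type statement}
Suppose that the family is defined over $\Qbar$. For $t\in\La(\Qbar)$, let $h_{\crit}(t)$ be the sum of the canonical heights $\widehat h_{f_t}(c)$ over the critical points $c$ of $f_t$, counted with multiplicity. This non-negative function vanishes exactly at the PCF parameters.

\begin{thm}[Ji--Xie]\label{bogo}
If the family in Theorem \ref{dao} is defined over $\Qbar$, then {\rm(i)} and {\rm(ii)} are both equivalent to:
\begin{enumerate}
\item[(iii)] For each $\ep>0$, infinitely many $t\in\La(\Qbar)$ satisfy $h_{\crit}(t)<\ep$.
\end{enumerate}
\end{thm}

The proof also covers the pairwise form of (iii) considered in \cite{JX23a}; see Remark \ref{pairwise}.

\subsection{Previous results}
Baker and DeMarco \cite{BD13} treated families of polynomials over the affine line, and Favre and Gauthier \cite{FG22} treated all curves of polynomials. Particular non-polynomial families were studied in \cite{DWY15,GHT15}. Theorems \ref{dao} and \ref{bogo} first appeared in \cite{JX23a}.

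Ji and Xie have since proved DAO in every dimension \cite{JX26}. Bianchi and He \cite{BH26b} have shown, for arbitrary holomorphic families, that critical points with proportional non-zero bifurcation currents are dynamically related. With equidistribution, this gives another proof of Theorem \ref{bogo}. Both papers prove much more than is attempted here. In \cite{JX26} two further proofs of DAO are reported; one, obtained by J.~Liu, is described there as appearing to follow the framework of \cite{JX23a}. We have not seen these two proofs.

\subsection{Strategy of the previous proofs}
Equidistribution shows that two active critical points $a,b$ have proportional bifurcation measures. The problem is to turn this into an algebraic relation.

The proof in \cite{JX23a} works at a parameter that is typical for the bifurcation measure. Building on \cite{DGV21}, it establishes Collet--Eckmann, transversality and slow recurrence conditions there. Distortion estimates for non-injective maps then produce similarities between parameter space and phase space, along a set of times of density close to one. Levin's finiteness theorem \cite{Lev90} and the local rigidity of Julia sets \cite{JX23b,DFG23} show that the orbit of $(a,b)$ approaches an invariant curve at those times. An estimate from arithmetic intersection theory forbids this unless $a$ and $b$ are related.

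The same plan underlies \cite{JX26}. The proof in \cite{BH26b} avoids the last arithmetic estimate. It uses instead the Lyapunov exponent, transversality and dimension theorems of \cite{BH26a}, a recurrence estimate and a quantitative form of Levin's theorem, and it again relies on local rigidity.

\subsection{Sketch of the proof}
These proofs first show that an orbit comes \emph{close} to an invariant curve, and for this to be useful they must control the orbit at most times. We show that a rescaled piece of the parameter curve which is close enough to a family of invariant curves lies \emph{inside} it. One sequence of rescalings is then sufficient, with no control on its times, centers or radii. Zalcman's lemma provides such a sequence at every point of the bifurcation locus.

\subsubsection{Step 1: Equidistribution}
As in the earlier works, condition (iii) makes the bifurcation measures of the active critical points proportional (Section \ref{secequi}). Heights play no further role.

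\subsubsection{Step 2: Choice of a parameter}
We choose $t_0$ in the bifurcation locus such that the maximal entropy measure $\mu$ of $f_{t_0}$, read in the linearizing coordinate of a repelling point, is preserved by no non-zero translation. A parabolic point with at least three petals shows that such parameters exist (Section \ref{secgood}).

\subsubsection{Step 3: Almost vertical discs}
Consider holomorphic discs in $\La\times\P^1$ that approach the fiber over $t_0$, each with the measure induced by the Green current. If the measures converge to a measure without atoms, the discs form a normal family. If two sequences of discs have the same projections to $\La$, the same measures and the same limit, and the limit has positive mass, then they are eventually equal (Section \ref{secdisc}). This second fact is the key point, and we use it twice.

\subsubsection{Step 4: Entire curves}
By Step 3, $\mu$ has only finitely many local symmetries with a given domain and a given ratio. The five islands theorem then shows that an entire curve $(\alpha,\beta)$ with $\beta^*\mu=\kappa\,\alpha^*\mu$ is algebraic and preperiodic (Section \ref{secentire}).

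\subsubsection{Step 5: Conclusion}
We rescale the iterates of $a$ by Zalcman's lemma. By Step 3 the same rescaling works for $b$, and by Step 4 the limit is a preperiodic curve. Since $t_0$ can be taken transcendental, this curve moves with the parameter. By Step 3 again, the resulting family of curves contains an iterate of $(a,b)$ (Section \ref{secrel}).

\subsubsection{What is borrowed}
Beyond classical function theory and the basic theory of rational maps and their bifurcations, we quote three results, all of which are also inputs to \cite{JX23a}. They are the equidistribution theorem of Yuan and Zhang, the theorem of Dujardin and Favre on passive critical points, and Thurston's rigidity theorem, which serves only to pass from $\Qbar$ to $\C$.

Several ideas come from elsewhere. Passing to phase space, producing symmetries of $\mu$ there, and working at a transcendental parameter are taken from \cite{JX23a}. The similarity of the two spaces goes back to Tan \cite{Tan90}, and Kawahira \cite{Kaw14} connected it with Zalcman's lemma. Magnifying a small displacement at a repelling point until it becomes a translation is Levin's idea \cite{Lev90}; a quantitative magnification is used in \cite{BH26b}. For a single map, normality of symmetries under a mass bound appears in \cite{DFG23}, and Corollary \ref{finite} is a case of the finiteness theorems of \cite{Lev90,DFG23}. The Riemann surface in Section \ref{secentire} resembles those used to extend local conjugacies in \cite{BE07,Ino11,JX23b}. What we add is the exact rigidity statement for moving parameters (Proposition \ref{rigid}), and the observation that, with Zalcman's lemma and the five islands theorem, it replaces the rest of the machinery.

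\section{Bifurcation measures and equidistribution}\label{secequi}

Convergence of holomorphic maps is locally uniform, and convergence of measures is tested on continuous functions with compact support. We write $\D_r:=\{z\in\C:|z|<r\}$.

\subsection{Families of rational maps}
A \emph{marked point} is a morphism $a:\La\to\P^1$, and its iterates are $a_n(t):=f_t^n(a(t))$. It is \emph{preperiodic} if $a_n=a_m$ for some $n\neq m$. Conditions (i)--(iii) do not change when $\La$ is replaced by a curve that dominates it. So we assume throughout that $\La$ is smooth and that the critical points are marked points $c_1,\dots,c_{2d-2}$.

We also write $f$ for the map $(t,z)\mapsto(t,f_t(z))$ on $\La\times\P^1$. Let $\omega$ be the pullback to $\La\times\P^1$ of the Fubini--Study form of mass one. The \emph{Green current} is
\[
T:=\lim_{n\to\infty}d^{-n}(f^n)^*\omega .
\]
The local potentials converge locally uniformly, so $T$ has continuous local potentials, and $f^*T=d\cdot T$. On the fiber over $t$, the current $T$ induces the maximal entropy measure $\mu_t$ of $f_t$, whose support is the Julia set $J_t$.

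Let $\Om$ be a connected Riemann surface, and let $\tau:\Om\to\La$ and $u:\Om\to\P^1$ be holomorphic. We set
\[
T[\tau,u]:=(\tau,u)^*T,
\]
the pullback being defined by composing potentials. For any holomorphic family of maps $(h_t)$, we write $h_\tau(u)$ for the map $s\mapsto h_{\tau(s)}(u(s))$. The following properties are immediate from the facts just recalled.
\begin{enumerate}
\item[(T1)] $T[\tau,u]$ is a locally finite positive measure without atoms. It depends continuously on $(\tau,u)$ and is compatible with holomorphic changes of variable.
\item[(T2)] $T[\tau,f_\tau(u)]=d\cdot T[\tau,u]$.
\item[(T3)] If $\tau$ is a constant $t$, then $T[t,u]=u^*\mu_t$. This measure has support $u^{-1}(J_t)$ if $u$ is not constant, and is zero otherwise.
\end{enumerate}

The \emph{bifurcation measure} of a marked point $a$ is $\mu_{f,a}:=T[\id,a]$, and $a$ is \emph{active} if $\mu_{f,a}\neq0$. By (T2),
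\begin{equation}\label{iterate}
T[\tau,a_n\circ\tau]=d^n\,\tau^*\mu_{f,a}.
\end{equation}
We put $\mu_{\bif}:=\sum_i\mu_{f,c_i}$ and $\Bif:=\supp\mu_{\bif}$. An indifferent fixed point $z$ of an iterate $f_t^m$ is \emph{non-persistent} if the multiplier is non-constant on some branch at $(t,z)$ of the curve of fixed points of $f^m$.

\begin{thm}\label{standard}
The following hold.
\begin{enumerate}
\item A parameter belongs to $\supp\mu_{f,a}$ if and only if $(a_n)$ is normal in none of its neighborhoods \cite[Theorem 9.1]{DeM03}.
\item The set $\Bif$ is the closure of the set of parameters having a non-persistent indifferent periodic point \cite{MSS83}, \cite[Theorem 4.2]{McM94}.
\item If $f$ is non-isotrivial, each $c_i$ is active or preperiodic \cite[Theorem 2.5]{DF08}.
\end{enumerate}
\end{thm}

\subsection{Equidistribution}
We use the following case of \cite[Theorem 6.2.3]{YZ21}.

\begin{thm}[Yuan--Zhang]\label{equi}
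Suppose that $f$ and an active marked point $a$ are defined over a number field $F$. Let $t_n\in\La(\Qbar)$ be distinct points with $\widehat h_{f_{t_n}}(a(t_n))\to0$. Then $\mu_{f,a}$ has finite mass, and the uniform probability measures on the $\mathrm{Gal}(\Qbar/F)$-orbits of the $t_n$ converge to $\mu_{f,a}/\mu_{f,a}(\La)$.
\end{thm}

\begin{cor}\label{proportional}
If {\rm(iii)} holds, then $\mu_{f,c_i}$ is a positive multiple of $\mu_{\bif}$ for every active $c_i$.
\end{cor}

\begin{proof}
Let $c_i$ and $c_j$ be active. By (iii) there is a sequence of distinct parameters along which the heights of both tend to zero. Theorem \ref{equi}, applied to each of them over a common number field, shows that $\mu_{f,c_i}$ and $\mu_{f,c_j}$ are proportional. Now sum over $j$.
\end{proof}

\begin{rem}\label{pairwise}
The sequence of parameters may depend on $(i,j)$. So in Theorem \ref{bogo} it is enough to assume that, for all $i,j$ and $\ep>0$, infinitely many $t\in\La(\Qbar)$ satisfy $\widehat h_{f_t}(c_i(t))+\widehat h_{f_t}(c_j(t))<\ep$.
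\end{rem}

\section{Parameters without translation symmetry}\label{secgood}

A repelling periodic point of one map of the family, say of period $q$, continues over a small disc $U\subset\La$ as a repelling periodic point $p(t)$ with multiplier $\la(t)$. By Koenigs' theorem with parameters \cite[\S8]{Mil06}, there is a holomorphic family of \emph{Poincar\'e functions} $\phi_t:\C\to\P^1$, $t\in U$, with
\begin{equation}\label{poincare}
\phi_t(0)=p(t),\qquad \phi_t'(0)\neq0,\qquad \phi_t(\la(t)z)=f_t^q(\phi_t(z)).
\end{equation}
The image of $\phi_t$ is an $f_t^q$-invariant open set that meets $J_t$, so it contains $J_t$. We put
\[
\nu_t:=\phi_t^*\mu_t=T[t,\phi_t].
\]
The pullback of $\nu_t$ by $z\mapsto\la(t)z$ is $d^q\nu_t$. Hence, if $\nu_t$ is invariant under translation by $w$, it is also invariant under translation by $w/\la(t)$.

\begin{defi}\label{defgood}
A parameter $t_0$ is \emph{good} if $U\ni t_0$ and $p$ can be chosen so that
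\begin{enumerate}
\item[(G1)] no critical orbit of $f_{t_0}$ contains $p(t_0)$;
\item[(G2)] no non-zero translation of $\C$ preserves $\nu_{t_0}$.
\end{enumerate}
\end{defi}

\begin{prop}\label{good}
If $\mu_{\bif}\neq0$, then $\Bif$ contains uncountably many good parameters.
\end{prop}

\begin{proof}
By Theorem \ref{standard}(2), some parameter has a non-persistent indifferent periodic point. The multiplier is an open map on the corresponding branch. So we can move to a parameter $t_1$ at which an iterate of $f_{t_1}$ has a non-persistent fixed point $z_1$ whose multiplier $\zeta$ is a root of unity of order at least $3$. By the same theorem, $t_1\in\Bif$.

The map $f_{t_1}$ has infinitely many repelling cycles, and a critical orbit meets at most one of them. Choose a repelling periodic point that lies in no critical orbit, and continue it over a disc $U\ni t_1$ as above. Each equation $f_t^n(c_i(t))=p(t)$ fails at $t_1$, so (G1) holds outside a countable subset of $U$. Since $\mu_{\bif}$ has no atoms, every neighborhood of $t_1$ contains uncountably many points of $\Bif$. It therefore suffices to show that (G2) holds in a neighborhood of $t_1$.

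Suppose not. Then there are $t'_n\to t_1$ and $w_n\neq0$ such that translation by $w_n$ preserves $\nu_{t'_n}$. Dividing $w_n$ by a power of $\la(t'_n)$ and passing to a subsequence, we may assume that $w_n\to0$ and $w_n/|w_n|\to e$. Every point of the line $\R e$ is a limit of integer multiples of the $w_n$. By (T1), $\nu_{t_1}$ is invariant under $\R e$. Thus its support $E:=\phi_{t_1}^{-1}(J_{t_1})$ is a union of parallel lines.

For a closed set $Z$ and $z\in Z$, let $\Dir(Z,z)$ be the set of limit values of $(z'-z)/|z'-z|$ as $z'\to z$ in $Z\setminus\{z\}$, in a local coordinate. Choose $s_1\in\C$ with $\phi_{t_1}(s_1)=z_1$. If the line through $s_1$ is isolated among the lines of $E$, then $\Dir(E,s_1)$ has two elements. Otherwise it contains a half circle.

On the other hand, the Leau--Fatou flower theorem \cite[\S10]{Mil06} shows that $\Dir(J_{t_1},z_1)$ is contained in the finite set of repelling directions at $z_1$. It is non-empty, because $J_{t_1}$ is perfect, and it is invariant under multiplication by $\zeta$. So it is finite with at least three elements. The same then holds for $\Dir(E,s_1)$, since $\phi_{t_1}$ is a power map in suitable coordinates at $s_1$ and $z_1$. This is a contradiction.
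\end{proof}

\section{Almost vertical discs}\label{secdisc}

In this section and the next, $t_0$ is a good parameter and $U,p,q,\la,\phi$ are as in Section \ref{secgood}. We abbreviate
\[
g:=f_{t_0},\qquad J:=J_{t_0},\qquad \mu:=\mu_{t_0},\qquad \nu:=\nu_{t_0}.
\]
By (T3) and Picard's theorem, $h^*\mu\neq0$ for every non-constant holomorphic map $h:\C\to\P^1$. In this section $\Om$ is a connected open subset of $\C$.

\subsection{Compactness}
We recall Zalcman's lemma \cite{Zal98}.

\begin{lem}[Zalcman]\label{zalcman}
Let $h_n:\Om\to\P^1$ be a sequence of holomorphic maps that is normal in no neighborhood of $s_0\in\Om$. Then there are integers $k_n\to\infty$, points $s_n\to s_0$ and positive numbers $r_n\to0$ such that $z\mapsto h_{k_n}(s_n+r_nz)$ converges on $\C$ to a non-constant map.
\end{lem}

\begin{lem}\label{normal}
Let $\tau_n:\Om\to\La$ and $u_n:\Om\to\P^1$ be holomorphic, with $\tau_n\to t_0$. Suppose that $T[\tau_n,u_n]$ converges to a locally finite measure $\chi$ without atoms. Then $(u_n)$ is normal, and each of its limits $u$ satisfies $u^*\mu=\chi$.
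\end{lem}

\begin{proof}
Suppose that normality fails at $s_0$. After passing to a subsequence, Lemma \ref{zalcman} gives $u_n(s_n+r_nz)\to h(z)$ with $h$ non-constant. Choose $R$ such that $\delta:=h^*\mu(\D_R)>0$. Let $\Delta\subset\Om$ be a closed disc centered at $s_0$. It contains $s_n+r_n\D_R$ for large $n$, so (T1) gives
\[
\chi(\Delta)\geq\limsup_{n}T[\tau_n,u_n](\Delta)\geq\liminf_{n}T[\tau_n,u_n](s_n+r_n\D_R)\geq\delta.
\]
Hence $\chi$ has an atom at $s_0$, a contradiction. The last assertion follows from (T1) and (T3).
\end{proof}

\subsection{Rigidity}

\begin{defi}
Let $\tau_n:\Om\to\La$ and $u_n,v_n:\Om\to\P^1$ be holomorphic. The sequence $(\tau_n,u_n,v_n)$ is \emph{balanced} if $\tau_n\to t_0$, if $u_n$ and $v_n$ converge to the same map $u$ with $u^*\mu\neq0$, and if
\[
T[\tau_n,u_n]=T[\tau_n,v_n]\quad\text{for all }n.
\]
\end{defi}

\begin{prop}\label{rigid}
In a balanced sequence, $u_n=v_n$ for all large $n$.
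\end{prop}

\begin{proof}
Call $s_0\in\Om$ a \emph{center} of the sequence if, for some $m\geq0$, the map $g^m\circ u$ sends $s_0$ to $p(t_0)$ with non-zero derivative. The iterated preimages of $p(t_0)$ are dense in $J$, and by (G1) none of them is critical. Also, $u^{-1}(J)$ is non-empty and has no isolated point, while the critical points of $u$ are isolated. So the centers are dense in $u^{-1}(J)$, and every balanced sequence has infinitely many centers.

We work in the linearizing coordinate. For holomorphic maps $\tau$ with values in $U$ and $A$ with values in $\C$, put $\wT[\tau,A]:=T[\tau,\phi_\tau(A)]$. By \eqref{poincare}, (T2) and (T3),
\begin{equation}\label{selfsimilar}
\wT[\tau,\la(\tau)A]=d^q\,\wT[\tau,A],\qquad \wT[t_0,A]=A^*\nu.
\end{equation}

\smallskip
\emph{Normal form at a center.} Fix a center $s_0$ and its integer $m$. Put $H_t:=\phi_t^{-1}\circ f_t^m$, using the local inverse of $\phi_t$ that sends $p(t)$ to $0$. The map $(t,x)\mapsto(t,H_t(x))$ is biholomorphic near $(t_0,u(s_0))$. Near $s_0$, the maps $\tilde u_n:=H_{\tau_n}(u_n)$ and $\tilde v_n:=H_{\tau_n}(v_n)$ converge to the same univalent map, which vanishes at $s_0$. So for a small $r>0$ and all large $n$ we can define on $\D_{2r}$
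\[
\theta_n:=\tau_n\circ\tilde u_n^{-1},\qquad \eta_n:=\tilde v_n\circ\tilde u_n^{-1}.
\]
These maps satisfy
\begin{equation}\label{normalform}
\theta_n\to t_0,\qquad \eta_n\to\id,\qquad \wT[\theta_n,\id]=\wT[\theta_n,\eta_n].
\end{equation}
Moreover, $\eta_n(z)=z$ if and only if $u_n$ and $v_n$ agree at $\tilde u_n^{-1}(z)$. We take $r$ so small that $\phi_t$ is injective on $\D_{2r}$ for all $t$ near $t_0$.

\smallskip
\emph{Magnification.} Let $j_n\geq0$ be any integers. Put $\la_n:=\la(\theta_n(0))$, $\rho_n:=\la_n^{-j_n}$ and $w_n:=\eta_n(0)/\rho_n$. For $|\rho_nz|<r$ define $\Theta_n(z):=\theta_n(\rho_nz)$ and
\[
A_n(z):=\la(\Theta_n(z))^{j_n}\rho_nz,\qquad B_n(z):=\la(\Theta_n(z))^{j_n}\eta_n(\rho_nz).
\]
By \eqref{selfsimilar} and \eqref{normalform},
\begin{equation}\label{magnified}
\Theta_n\to t_0,\qquad \wT[\Theta_n,A_n]=\wT[\Theta_n,B_n].
\end{equation}
Let $\ep_n$ be the supremum of $|\eta_n'-1|+|(\la\circ\theta_n)'|$ on $\D_r$. It tends to $0$ by Cauchy's estimate. Integrating from $0$ to $\rho_nz$, and using $|\la|>1$, we find
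\[
\Big|\frac{\eta_n(\rho_nz)}{\rho_n}-z-w_n\Big|\leq\ep_n|z|,\qquad
\Big|j_n\log\frac{\la(\Theta_n(z))}{\la_n}\Big|\leq\ep_n\,j_n|\rho_n|\,|z|,
\]
where the logarithm vanishes at $z=0$. The numbers $j_n|\rho_n|$ are bounded, because $|\la_n|\to|\la(t_0)|>1$. Consequently,
\begin{equation}\label{limit}
\text{if }w_n\to w,\text{ then }A_n(z)\to z\text{ and }B_n(z)\to z+w.
\end{equation}
The convergence is uniform on $\D_r$, and it is locally uniform on $\C$ if $j_n\to\infty$. We now make two choices of $(j_n)$.

\smallskip
\emph{The two maps meet near every center.} Suppose that $\eta_n(0)\neq0$ along a subsequence. Let $j_n$ be the least integer for which $|w_n|\geq1$. Since $\eta_n(0)\to0$, we have $j_n\to\infty$ and $1\leq|w_n|<|\la_n|$. We may therefore assume that $w_n\to w\neq0$. Passing to the limit in \eqref{magnified}, we see that translation by $w$ preserves $\nu$. This contradicts (G2).

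So $\eta_n(0)=0$ for all large $n$. As $\tilde u_n^{-1}(0)\to s_0$, we have proved the following, for every balanced sequence.
\begin{enumerate}
\item[$(*)$] Each center is the limit of points $s_n$ such that $u_n(s_n)=v_n(s_n)$ for all large $n$.
\end{enumerate}

\smallskip
\emph{The two maps coincide.} Suppose that $u_n\not\equiv v_n$ along a subsequence. Since $\Om$ is connected, $\eta_n\neq\id$, and so $0$ is an isolated fixed point of $\eta_n$. Choose $j_n$ so large that $\eta_n$ has no other fixed point in $\rho_n\D_r$. Then $A_n$ and $B_n$ agree at no point of $\D_r$ other than $0$. Now $w_n=0$, so \eqref{magnified} and \eqref{limit} show that
\[
\big(\Theta_n,\ \phi_{\Theta_n}(A_n),\ \phi_{\Theta_n}(B_n)\big)
\]
is a balanced sequence on $\D_r$, with limit $\phi_{t_0}$. For large $n$, the maps $A_n$ and $B_n$ send $\D_r$ into $\D_{2r}$, where the $\phi_t$ are injective. Hence $\phi_{\Theta_n}(A_n)$ and $\phi_{\Theta_n}(B_n)$ agree only at $0$. But this new sequence has a center other than $0$, which contradicts $(*)$.
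\end{proof}

For $\kappa>0$ and an open disc $D\subset\C$ that meets $J$, let $S_\kappa(D)$ be the set of holomorphic maps $\sigma:D\to\P^1$ with $\sigma^*\mu=\kappa\,\mu|_D$.

\begin{cor}\label{finite}
The set $S_\kappa(D)$ is finite.
\end{cor}

\begin{proof}
Otherwise Lemma \ref{normal}, with $\tau_n\equiv t_0$, gives distinct $\sigma_n\in S_\kappa(D)$ that converge to some $\sigma\in S_\kappa(D)$. The sequence $(t_0,\sigma_n,\sigma)$ is balanced, so $\sigma_n=\sigma$ for all large $n$, a contradiction.
\end{proof}

\section{Entire curves and invariant correspondences}\label{secentire}

A \emph{section} of a meromorphic function $h$ over a disc $D\subset\C$ is a holomorphic map $\iota$ from $D$ to the domain of $h$ such that $h\circ\iota=\id$. We recall the five islands theorem \cite{Ahl35}; see also \cite{Ber00}.

\begin{thm}[Ahlfors]\label{islands}
Let $D_1,\dots,D_5\subset\C$ be discs with pairwise disjoint closures. Let $h$ be a non-constant meromorphic function on $\C$, or a meromorphic function on a punctured disc with an essential singularity at the puncture. Then $h$ has a section over some $D_i$.
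\end{thm}

\begin{prop}\label{algebraic}
Let $\alpha,\beta:\C\to\P^1$ be non-constant holomorphic maps with $\beta^*\mu=\kappa\,\alpha^*\mu$ for some $\kappa>0$. Then the image of $(\alpha,\beta)$ lies in an irreducible algebraic curve $C\subset\P^1\times\P^1$. This curve has geometric genus at most $1$ and is preperiodic under $g\times g$.
\end{prop}

\begin{proof}
Fix five discs $D_i\subset\C$ that meet $J$ and have pairwise disjoint closures.

We first remove the redundancy in the parametrization by passing to the Riemann surface of the multivalued function $\beta\circ\alpha^{-1}$. For $s\in\C$, the map $(\alpha,\beta)$ sends the germ $(\C,s)$ onto an irreducible germ of analytic curve in $\P^1\times\P^1$, which we call $\pi(s)$. Let $X$ be the set of these germs. With the local normalizations as charts, $X$ is a connected Riemann surface (it is Hausdorff by the identity theorem), and $\pi:\C\to X$ is holomorphic and surjective. Sending a germ to its base point defines a holomorphic map
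\[
(x,y):X\to\P^1\times\P^1,\qquad\text{with }\ x\circ\pi=\alpha,\quad y\circ\pi=\beta.
\]
We have $y^*\mu=\kappa\,x^*\mu$, since these measures have no atoms and $\pi$ is locally injective outside a countable set.

Let $\iota:D_i\to X$ be a section of $x$. Then $\sigma:=y\circ\iota$ belongs to $S_\kappa(D_i)$. Moreover $\sigma$ determines $\iota$, because $\iota(z)$ is the germ of the graph of $\sigma$ at $(z,\sigma(z))$. By Corollary \ref{finite}, the function $x$ has only finitely many sections over the five discs.

Being a holomorphic image of $\C$, the surface $X$ is not hyperbolic. So it is a torus, or a sphere with at most two punctures. A small enough neighborhood of a puncture contains the image of none of the finitely many sections of $x$. By Theorem \ref{islands}, $x$ has no essential singularity there. The same holds for $y$, on replacing $\kappa$ by $1/\kappa$. Thus $(x,y)$ extends to a compact Riemann surface of genus at most $1$, and its image is an irreducible algebraic curve $C$ of geometric genus at most $1$.

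Finally, let $n\geq0$. By (T2), $(g^n\circ\beta)^*\mu=\kappa\,(g^n\circ\alpha)^*\mu$. By Theorem \ref{islands}, $g^n\circ\alpha$ has a section $\iota$ over some $D_i$. The irreducible curve $(g\times g)^n(C)$ is then the Zariski closure of the graph of $g^n\circ\beta\circ\iota\in S_\kappa(D_i)$. There are only finitely many such graphs, so $C$ is preperiodic.
\end{proof}

\section{From parameter space to phase space and back}\label{secrel}

The next statement is the analytic core of the main theorems. It also follows from \cite[Theorem 1.1]{BH26b}, which we do not use.

\begin{thm}\label{relation}
Suppose that $\mu_{\bif}\neq0$. Let $a,b$ be marked critical points such that $\mu_{f,a}$ and $\mu_{f,b}$ are positive multiples of $\mu_{\bif}$. Then $a$ and $b$ are dynamically related.
\end{thm}

\begin{proof}
Write $\mu_{f,b}=\kappa\,\mu_{f,a}$. Let $K\subset\C$ be a countable algebraically closed field over which $\La$, $f$ and the $c_i$ are defined. By Proposition \ref{good}, there is a good parameter
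\[
t_0\in\Bif\setminus\La(K).
\]
We use the notation of Section \ref{secdisc}. Since $a$ is active, it is not preperiodic. So for $n\neq m$ the solutions of $a_n(t)=a_m(t)$ lie in $\La(K)$. In particular $g=f_{t_0}$ is not PCF.

\smallskip
\emph{A periodic curve over $t_0$.} By Theorem \ref{standard}(1), $(a_n)$ is normal in no neighborhood of $t_0$. Lemma \ref{zalcman}, in a local coordinate on $\La$, gives integers $k_n$ and non-constant affine maps $\tau_n\to t_0$ such that
\[
\alpha_n:=a_{k_n}\circ\tau_n
\]
converges on $\C$ to a non-constant map $\alpha$. Put $\beta_n:=b_{k_n}\circ\tau_n$. On any bounded disc these maps are defined for large $n$, and \eqref{iterate} gives
\begin{equation}\label{exact}
T[\tau_n,\beta_n]=\kappa\,T[\tau_n,\alpha_n].
\end{equation}
The right side converges to $\kappa\,\alpha^*\mu$, which has no atoms. By Lemma \ref{normal} and a diagonal extraction, we may assume that $\beta_n\to\beta$ on $\C$, where
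\[
\beta^*\mu=\kappa\,\alpha^*\mu\neq0.
\]
Let $C$ be the curve given by Proposition \ref{algebraic}. Adding a fixed integer $N$ to all the $k_n$ replaces $C$ by $(g\times g)^N(C)$. So we may assume that $(g\times g)^\ell(C)=C$ for some $\ell\geq1$.

Let $(P,Q):\widetilde C\to C$ be the normalization. Both $P$ and $Q$ are non-constant, and $(g\times g)^\ell$ lifts to an endomorphism $R$ of $\widetilde C$ with
\[
P\circ R=g^\ell\circ P,\qquad Q\circ R=g^\ell\circ Q.
\]
In particular $\deg R=d^\ell$. If $\widetilde C$ had genus $1$, then $R$ would be unramified. Every critical value of $g^{\ell n}$ would be a critical value of $g^{\ell n}\circ P=P\circ R^n$, hence of $P$, and $g$ would be PCF. So $\widetilde C$ has genus $0$.

\smallskip
\emph{The curve moves with the parameter.} Since $t_0\notin\La(K)$, evaluation at $t_0$ embeds $K(\La)$ in $\C$. Let $L\subset\C$ be the algebraic closure of its image. The map $g$ and all its preperiodic points are defined over $L$. If $(x,y)\in C$ and $x$ is preperiodic, then the orbit of $(x,y)$ under $(g\times g)^\ell$ lies in finitely many fibers of the first projection of $C$, so $y$ is preperiodic too. Thus $C$ has infinitely many $L$-points and is defined over $L$. We may therefore take $\widetilde C=\P^1$ and $P,Q,R\in L(z)$.

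The coefficients of $P,Q,R$ generate a finite extension of $K(\La)$. It is the function field of a curve $\La'$ over $K$ that dominates $\La$, and its inclusion in $\C$ is evaluation at a point $t_0'\notin\La'(K)$ above $t_0$. The points where $\La'\to\La$ ramifies, or where one of $P,Q,R$ degenerates, are finitely many $K$-points. We remove them and replace $(\La,t_0)$ by $(\La',t_0')$, which changes nothing near $t_0$. We now have algebraic families $P_t,Q_t,R_t$ of rational maps of constant degrees, equal to the previous maps at $t_0$, with
\begin{equation}\label{semiconj}
P_t\circ R_t=f_t^\ell\circ P_t,\qquad Q_t\circ R_t=f_t^\ell\circ Q_t.
\end{equation}
From now on $P,Q,R$ denote these families, viewed as maps of $\La\times\P^1$. Over the function field, the image of $(P,Q)$ is a curve $V$ with $(f\times f)^\ell(V)=V$.

Let $T_R$ be the Green current of $R$. Locally over $\La$ we have $P^*\omega=(\deg P)\,\omega+dd^c\psi$ with $\psi$ smooth and bounded. Apply $d^{-\ell n}(R^n)^*$, use \eqref{semiconj}, and let $n\to\infty$. This gives $P^*T=(\deg P)\,T_R$, and likewise $Q^*T=(\deg Q)\,T_R$. Hence, for all holomorphic maps $\tau$ and $\gamma$,
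\begin{equation}\label{ratio}
T[\tau,Q_\tau(\gamma)]=\frac{\deg Q}{\deg P}\;T[\tau,P_\tau(\gamma)].
\end{equation}

\smallskip
\emph{The curve $V$ contains an iterate of $(a,b)$.} Lift $(\alpha,\beta)$ to the normalization, so that $\alpha=P_{t_0}\circ\gamma$ and $\beta=Q_{t_0}\circ\gamma$ with $\gamma:\C\to\P^1$ holomorphic. Taking $\tau\equiv t_0$ in \eqref{ratio} shows that $\deg Q/\deg P=\kappa$.

By Picard's theorem, there is $s_0\in\C$ such that $\alpha(s_0)$ lies in $J$ and is not a critical value of $P_{t_0}$. Then $P$ is biholomorphic near $(t_0,\gamma(s_0))$. So on a small disc $\Om$ around $s_0$, for large $n$, we can write $\alpha_n=P_{\tau_n}(\gamma_n)$ with $\gamma_n\to\gamma$. Put
\[
v_n:=Q_{\tau_n}(\gamma_n).
\]
Then $v_n\to\beta$ on $\Om$, and $\beta^*\mu(\Om)=\kappa\,\alpha^*\mu(\Om)>0$. By \eqref{ratio} and \eqref{exact},
\[
T[\tau_n,v_n]=\kappa\,T[\tau_n,\alpha_n]=T[\tau_n,\beta_n].
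\]
So $(\tau_n,\beta_n,v_n)$ is balanced, and Proposition \ref{rigid} gives $\beta_n=v_n$ on $\Om$ for large $n$.

Fix such an $n$. For every $t$ in the open set $\tau_n(\Om)$, the point $(a_{k_n}(t),b_{k_n}(t))$ lies in the image of $(P_t,Q_t)$. An equation of $V$, evaluated at $(a_{k_n},b_{k_n})$, is thus a rational function on $\La$ that vanishes on an open set, and so it is zero. Therefore $(a,b)$ lies on an irreducible component of $(f\times f)^{-k_n}(V)$, which is a preperiodic curve.
\end{proof}

\section{Proof of the main theorems}

The implication from (ii) to (i) is due to DeMarco \cite[Section 6.4]{DeM16}. We include the short argument.

\begin{lem}\label{easy}
For a non-isotrivial family over $\C$, condition {\rm(ii)} implies {\rm(i)}.
\end{lem}

\begin{proof}
If all the $c_i$ are preperiodic, every $f_t$ is PCF. Otherwise some marked critical point $a$ is active, by Theorem \ref{standard}(3). Near any point of the infinite set $\supp\mu_{f,a}$, follow three distinct repelling periodic points holomorphically. By Montel's theorem, some $a_n$ meets one of them, in an arbitrarily small neighborhood of that point. So $a(t)$ is preperiodic for infinitely many $t$.

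Let $b$ be any marked critical point. By (ii), the points $(a_n,b_n)$ all lie on one curve, possibly reducible, defined over $\bk$. A vertical line $\{x\}\times\P^1$ contains at most one of them, since $a$ is not preperiodic. So for $n\geq n_0$ they lie on a curve $W$ over $\bk$ whose first projection is finite. For all but finitely many $t$, the fiber $W_t$ also has finite first projection, and it contains $(a_n(t),b_n(t))$ for all $n\geq n_0$. For such $t$, if $a(t)$ has a finite orbit then so does $b(t)$. Applying this to each $b=c_i$ gives (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{bogo}]
Lemma \ref{easy} shows that (ii) implies (i).

Assume (i). If all the $c_i$ are preperiodic, every parameter is PCF. Otherwise each PCF parameter solves a non-trivial equation $f_t^n(c_i(t))=f_t^m(c_i(t))$, and so lies in $\La(\Qbar)$. In both cases $h_{\crit}$ has infinitely many zeros, which gives (iii).

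Assume (iii), and let $a,b$ be marked critical points. If one of them is preperiodic, then $(a,b)$ lies on a preperiodic vertical or horizontal line. Otherwise both are active, by Theorem \ref{standard}(3). Then Corollary \ref{proportional} and Theorem \ref{relation} show that they are dynamically related. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{dao}]
By Lemma \ref{easy} it remains to show that (i) implies (ii). We descend to $\Qbar$ as in \cite{JX23a}. Let $B\subset\sM_d$ be the Zariski closure of the image of $\La$. It is an irreducible curve with infinitely many PCF points. By Thurston's rigidity theorem \cite{DH93} (see also \cite{Sil12}), a PCF point of $\sM_d$ is either defined over $\Qbar$ or belongs to the flexible Latt\`es locus, which is a finite union of curves defined over $\Qbar$. So $B$ has infinitely many $\Qbar$-points or is one of these curves. Either way, it is defined over $\Qbar$.

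In the space of rational maps of degree $d$, choose an irreducible curve over $\Qbar$ that dominates $B$. It carries a non-isotrivial family $f'$ over $\Qbar$ with infinitely many PCF members. By Theorem \ref{bogo}, $f'$ satisfies (ii). The geometric generic fibers of $f$ and $f'$ are rational maps over $\overline{\C(B)}$ with the same class in $\sM_d$, so they are conjugate. Hence $f$ satisfies (ii).
\end{proof}

\end{document}
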